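\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbb P}}
\renewcommand\O{{\mathcal O}}
\newcommand\E{{\mathcal E}}
\newcommand\U{{\mathcal U}}
\newcommand\LL{{\mathcal L}}
\newcommand\PP{{\mathcal P}}
\newcommand\g{{\mathfrak g}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fn{{\mathfrak n}}
\newcommand\ty[1]{\mathsf{#1}}
\DeclareMathOperator\SL{\mathsf{SL}}
\DeclareMathOperator\PSL{\mathsf{PSL}}
\DeclareMathOperator\GL{\mathsf{GL}}
\DeclareMathOperator\Aut{\mathsf{Aut}}
\DeclareMathOperator\Hom{\mathsf{Hom}}
\DeclareMathOperator\Sym{\mathsf{Sym}}
\DeclareMathOperator\Pic{\mathsf{Pic}}
\DeclareMathOperator\ad{\mathsf{ad}}
\newcommand\Km{\mathsf{Km}}
\newtheorem{itheorem}{Theorem}
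\newtheorem{iproposition}[itheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Homological action of mapping class groups]
{Homological action of mapping class groups on relative character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman and Neumann showed that the mapping class groups of the one-holed
torus and the four-holed sphere act through finite groups on the homology of
relative $\SL(2,\C)$ character varieties. We decide whether the corresponding
action is finite, for generic boundary data, for every simple complex Lie
group and every bounded surface, apart from four Dynkin types on the
four-holed sphere. For a sphere with at least five holes it is finite exactly
in type $\ty A$. In positive genus, the example of Goldman and Neumann is the
only finite one.

For the four-holed sphere the action is finite in type $\ty A$ and in rank
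two. It is faithful in all other types, except possibly $\ty B_3$, $\ty B_4$,
$\ty B_5$ and $\ty C_3$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The homeomorphisms of a surface act on its moduli spaces of flat bundles, and
therefore on the homology of these spaces. Goldman and Neumann \cite{GN}
computed this linear action for the one-holed torus and the four-holed sphere,
whose relative $\SL(2,\C)$ character varieties are affine cubics. Although the
groups which act are infinite, their action on homology factors through
$S_4\times C_2$. In this paper we ask how far this finiteness extends when
both the surface and the Lie group are arbitrary.

Let $M$ be a compact connected oriented surface of genus $g$ with $k\ge1$
boundary components and $\chi(M)<0$. Let
$\delta_1,\dots,\delta_k\in\pi_1(M)$ be its peripheral elements, and let
$\overline M$ be the closed surface obtained by filling the holes. Denote by
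$\Gamma$ the group of isotopy classes of orientation-preserving homeomorphisms
which map each boundary component to itself. For the one-holed torus,
$\Gamma=\SL(2,\Z)$. For the four-holed sphere, $\Gamma$ is the level two
subgroup of $\PSL(2,\Z)$, which is free of rank two. For the three-holed
sphere it is trivial.

Let $G$ be a connected complex Lie group with simple Lie algebra, and $T$ a
maximal torus. For $t=(t_1,\dots,t_k)\in T^k$ with each $t_i$ regular, the
\emph{relative character variety} is
\[
V_t=\{\rho\in\Hom(\pi_1(M),G)\mid \rho(\delta_i)\text{ is conjugate to }t_i\}
/\!\!/G .
\]
Over a dense Zariski open set $\Omega\subset T^k$ these varieties form a
locally trivial fibration \cite{Verdier}, on which $\Gamma$ acts fiberwise.
The $\Gamma$-module $H_*(V_t;\Z)$ is thus independent of $t\in\Omega$. We
write $V$ for such a \emph{generic fiber}. Since the homology is finitely
generated, the image of $\Gamma$ is finite on integral homology if and only if
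it is finite on rational homology.

\begin{itheorem}\label{th:1}
Suppose $M$ is not a sphere with three or four holes. Then $\Gamma$ acts on
$H_*(V;\Z)$ through a finite group if and only if
\begin{enumerate}
\item[(a)] $g=0$ and $G$ has type $\ty A$, or
\item[(b)] $M$ is the one-holed torus and $G$ has type $\ty A_1$.
\end{enumerate}
In case {\rm(a)} the action on rational homology is trivial. If $M$ is the
one-holed torus and $G$ has rank at least two, the kernel of the action is
contained in $\{\pm I\}$.
\end{itheorem}

The four-holed sphere is a borderline case. Finiteness persists there for some
groups outside type $\ty A$, while for almost all of the others homology
detects every mapping class.

\begin{itheorem}\label{th:2}
Let $M$ be the four-holed sphere.
\begin{enumerate}
\item[(a)] If $G$ has type $\ty A_n$, $\ty B_2$ or $\ty G_2$, then $\Gamma$
acts on $H_*(V;\Z)$ through a finite group.
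\item[(b)] If $G$ has type $\ty B_n$ $(n\ge6)$, $\ty C_n$ $(n\ge4)$,
$\ty D_n$ $(n\ge4)$, $\ty E_6$, $\ty E_7$, $\ty E_8$ or $\ty F_4$, then
$\Gamma$ acts faithfully on $H_*(V;\Q)$.
\end{enumerate}
\end{itheorem}

These theorems fall short of a complete classification in exactly four cases:
we do not decide finiteness for $\ty B_3$, $\ty B_4$, $\ty B_5$ and $\ty C_3$
on the four-holed sphere. Also, unlike \cite{GN}, we treat only generic
fibers.

The infinite cases are proved by exhibiting a familiar representation inside
the cohomology. When $g=0$ and $k\ge4$, let $E$ be the torus which doubly
covers $\overline M$, branched at the first four holes. A subgroup of finite
index in $\Gamma$ acts on $H^1(E)$ by the monodromy of the Legendre family.

\begin{iproposition}\label{pr:3}
In each case where Theorem~\ref{th:1} or Theorem~\ref{th:2} asserts that the
image is infinite, the restriction of $H^*(V;\Q)$ to some subgroup of finite
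index in $\Gamma$ contains
\[
H^1(\overline M)\quad\text{if }g\ge1,\qquad\qquad
H^1(E)\ \text{ or }\ \Sym^2H^1(E)\quad\text{if }g=0 .
\]
\end{iproposition}

Earlier work on these actions has concerned type $\ty A$. For closed surfaces,
Cappell, Lee and Miller \cite{CLM} and Daskalopoulos, Wentworth and Wilkin
\cite{DWW} studied the Torelli group with structure groups $\mathsf{SU}(2)$ and
$\SL(2,\C)$. Larsen \cite{Larsen} recently determined the kernel, up to
commensurability, for the twisted $\SL(n,\C)$ character varieties in genus
$g\ge2$. For $\GL(n,\C)$ the cohomology is generated by tautological classes,
by Markman's theorem \cite{Markman} and its parabolic version
\cite{LL,Mellit}. The finiteness in genus zero and type $\ty A$ is a direct
consequence of this, and we claim no novelty for it. Finiteness in
Theorem~\ref{th:1}(b) is due to \cite{GN}. The main new point is that outside
type $\ty A$ a planar surface can act with infinite image, so that tautological
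generation must fail even for adjoint groups. The finiteness for $\ty B_2$ and
$\ty G_2$ also appears to be new.

Our method is Hitchin's \cite{Hitchin}: we study the fixed points of the
$\C^*$-action on a moduli space of Higgs bundles. As in \cite{Larsen}, we let
the complex structure vary, so that the action of $\Gamma$ becomes monodromy.
We then find components of the fixed locus which map onto elliptic curves and
Kummer surfaces.

\section{Higgs bundles and homology}\label{sec:higgs}

Cohomology has rational coefficients from now on.

We first dispose of isogenies. Let $G\to\overline G$ have finite kernel $Z$.
For generic $t$ the elements $zt_i$, $z\in Z$, are pairwise non-conjugate. A
representation in $\overline G$ then has lifts with $\rho(\delta_i)$ conjugate
to $t_i$ for $i\ge2$, and these lifts form one orbit of $H^1(\overline M;Z)$.
So the generic fiber for $\overline G$ is, $\Gamma$-equivariantly,
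\[
\overline V=\coprod_{z\in Z}V_{(zt_1,t_2,\dots,t_k)}\big/H^1(\overline M;Z).
\]
Hence $H^*(\overline V)$ embeds in a sum of copies of $H^*(V)$, with equality
if $g=0$. The representations in Proposition~\ref{pr:3} are irreducible on
every subgroup of finite index. It therefore suffices to prove that
proposition for adjoint groups, and in genus zero all isogenous groups behave
alike. Finiteness in Theorem~\ref{th:1}(b) follows from the case $\SL(2,\C)$
of \cite{GN}. \emph{Unless we say otherwise, $G$ is now adjoint.}

Let $W$ be the Weyl group. Give $\ft_\R=X_*(T)\otimes\R$ a rational
$W$-invariant inner product. Let $\eta$ be the least nonzero value of
$|(d,\varpi)|$, for $d\in X_*(T)$ and $\varpi$ a fundamental coweight. Choose
regular dominant rational \emph{weights} $\alpha_1,\dots,\alpha_k\in\ft_\R$
close to $0$ such that $\exp(\pm2\pi\sqrt{-1}\,\alpha)\in\Omega$ and
\begin{equation}\label{eq:small}
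0<\Big|\sum_i(w_i\alpha_i,\varpi)\Big|<\eta
\end{equation}
for all $w_i\in W$ and all fundamental coweights $\varpi$. This is possible
because the torsion points near the identity are Zariski dense.

Let $C$ be a curve of genus $g$ with distinct points $p_1,\dots,p_k$, and put
$\omega=K_C(p_1+\dots+p_k)$. A \emph{parabolic Higgs bundle} consists of a
$G$-bundle $\E$, a Borel reduction at each $p_i$, and a section
$\phi\in H^0(\ad\E\otimes\omega)$ whose residues lie in the nilradicals of
these reductions. It is \emph{$\alpha$-stable} if every $\phi$-invariant
reduction to a maximal parabolic subgroup has negative parabolic degree. This
degree is a number $(d,\varpi)$ plus one of the sums in \eqref{eq:small}. It is
never zero, so semistability implies stability.

As the weights are rational, these objects are the same as equivariant Higgs
bundles on a Galois cover of $C$ branched at the $p_i$ (see \cite{BS,BGM}). We
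use the following standard facts.
\begin{enumerate}
\item[(H1)] The $\alpha$-stable objects form a smooth Deligne--Mumford stack
with quasi-projective coarse space $N$. Under the scaling action of $\C^*$ on
$\phi$, every orbit has a limit at $0$, and the fixed locus is projective.
\item[(H2)] As $(C,p)$ varies, the spaces $N$ form an algebraic family over the
moduli orbifold $\mathcal M_{g,k}$. The nonabelian Hodge correspondence is a
homeomorphism from this family to the flat bundle with fiber $V$ and monodromy
$\Gamma=\pi_1(\mathcal M_{g,k})$.
\end{enumerate}
These are Simpson's theorems for families of compact curves
\cite[\S\S6, 7, 9]{Simpson2}, applied equivariantly to the Galois covers. See
\cite{ALS} for the equivariant correspondence, and \cite{BGM} for its parabolic
form.

By (H1) the Bia\l ynicki-Birula decomposition of $N$ is perfect over $\Q$
(see \cite{Kirwan,HRV}). Thus there is an isomorphism of Hodge structures
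\begin{equation}\label{eq:BB}
H^j(N)\cong\bigoplus_F H^{j-2c_F}(F)(-c_F),
\end{equation}
where $F$ runs over the components of the fixed locus and the $c_F$ are
integers. In particular $H^j(N)$ is pure. By (H2), on a dense Zariski open
subset of a finite cover of $\mathcal M_{g,k}$, the groups $H^j(N)$ form a
polarizable variation of Hodge structure with an integral lattice. Its
monodromy is the action on $H^j(V)$ of a subgroup of finite index in $\Gamma$.

\begin{lemma}[Deligne {\cite[\S7]{Deligne}}]\label{le:hodge}
Consider a polarizable variation of Hodge structure with an integral lattice
over a smooth connected variety. At a very general point, the Hodge classes are
fixed by a subgroup of finite index in the fundamental group.
\end{lemma}

Indeed, at such a point the space of Hodge classes is preserved by monodromy,
and it carries an invariant lattice and an invariant definite form.

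\section{Fixed points and the action of $\Gamma$}\label{sec:fixed}

For $\lambda\in\ft_\R$, a superscript $\lambda\ge0$ or $\lambda>0$ denotes the
sum of the indicated weight spaces. Fix a rational $\xi\in\ft_\R$. Let $\g_j$
be the $j$-eigenspace of $\ad\xi$ and let $G_0$ be the centralizer of $\xi$. A
\emph{pair} is a $G_0$-bundle $\E$ with a section
$\phi\in H^0(\E(\g_1)\otimes\omega)$.

Fix also regular elements $\zeta_1,\dots,\zeta_k\in\ft_\R$, and let $B_i$ be
the Borel subgroup with Lie algebra $\g^{\zeta_i\ge0}$. A \emph{flagged pair}
is a pair with a reduction of each $\E_{p_i}$ to $B_i\cap G_0$, for which the
residue lies in $\g_1^{\zeta_i>0}$. Only the Weyl chamber of $\zeta_i$ matters.
A flagged pair induces a parabolic Higgs bundle. The next lemma is the usual
description of fixed points \cite{Simpson1,BCGT}.

\begin{lemma}\label{le:fixed}
The components of the fixed locus of $N$ are the coarse spaces of the connected
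components of the stacks of $\alpha$-stable flagged pairs, for the various
$\xi$ and $\zeta$.
\end{lemma}

\begin{proof}
A point is fixed if and only if the parabolic bundle has an infinitesimal
automorphism $\xi$ with $[\xi,\phi]=\phi$. Such a $\xi$ is unique, since a
stable object has no infinitesimal automorphisms. It is semisimple with
rational eigenvalues, since it generates an action of a finite cover of $\C^*$.
Therefore its conjugacy class, and its position relative to each Borel
reduction, are locally constant on the fixed locus. By uniqueness, every
isomorphism preserves $\xi$ and the resulting reduction to $G_0$.
\end{proof}

We need a test for stability which ignores the flags. Fix a Borel subgroup
$B_0\supset T$ of $G_0$. A reduction $\sigma$ of $\E$ to $B_0$ has a degree
$d(\sigma)\in X_*(T)$. If $\lambda\in\ft_\R$ is $B_0$-dominant, call
$(\sigma,\lambda)$ \emph{admissible} when $\phi$ takes values in
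$\E_\sigma(\g_1^{\lambda\ge0})\otimes\omega$. Call the pair \emph{stable} if
\[
(d(\sigma),\lambda)<0\qquad\text{for all admissible $(\sigma,\lambda)$ with }
\lambda\ne0 .
\]

\begin{lemma}\label{le:stable}
A flagged pair whose underlying pair is stable is $\alpha$-stable.
\end{lemma}

\begin{proof}
Otherwise it is not semistable. Its Harder--Narasimhan reduction is unique
\cite{DP}, and hence is preserved by the one-parameter group generated by
$\xi$. So some maximal parabolic reduction of positive parabolic degree is
invariant under both $\phi$ and $\xi$. It comes from an admissible
$(\sigma,\lambda)$ with $\lambda$ conjugate to a fundamental coweight. But then
$(d(\sigma),\lambda)\le-\eta$, and \eqref{eq:small} makes the parabolic degree
negative.
\end{proof}

Say that a variety $Y$ is \emph{realized} for $G$ and $(C,p)$ if, for some
$\xi$ and $\zeta$, there is a dominant morphism $\U\to Y$, where $\U$ is an
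open substack of the stack of flagged pairs whose underlying pairs are all
stable.

For $C=\P^1$, with affine coordinate $z$, put $f(z)=\prod_{i=1}^4(z-p_i)$ and
\[
E\colon\ w^2=f(x),\qquad\qquad \Km\colon\ w^2=f(x)f(y).
\]
We also write $E$ for the projective model. If $\iota$ is its covering
involution, then $\Km$ is birational to the Kummer surface $(E\times E)/\iota$.

\begin{lemma}\label{le:criterion}
Suppose that $C$, $E$ or a surface birational to $\Km$ is realized for every
$(C,p)$. Then a subgroup of finite index in $\Gamma$ has, respectively,
$H^1(\overline M)$, $H^1(E)$ or $\Sym^2H^1(E)$ as a subrepresentation of
$H^*(V)$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the variation of Hodge structure named in the conclusion,
and let $j\in\{1,2\}$ be its weight. Take a very general point $b=(C,p)$. Then
$\mathbb T_b$ is the smallest rational Hodge substructure of itself containing
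its $(j,0)$ part; for $j=2$ this holds because $E$ has no complex
multiplication.

By Lemmas \ref{le:fixed} and \ref{le:stable}, some fixed component $F$ has a
dominant rational map to the given curve or surface. Resolving this map gives
an embedding $\mathbb T_b\subset H^j(\widetilde F)$, where $\widetilde F\to F$
is a resolution. Since $F$ is projective with quotient singularities, $H^j(F)$
is a Hodge substructure of $H^j(\widetilde F)$ with the same $(j,0)$ part
\cite[\S1]{Steenbrink}. Hence $\mathbb T_b\subset H^j(F)$.

By \eqref{eq:BB}, a Tate twist of $\mathbb T_b$ embeds in $H^*(N)$. This
embedding is a Hodge class in a $\Hom$ of two variations, so
Lemma~\ref{le:hodge} shows that it commutes with a subgroup of finite index.
\end{proof}

Positive genus is now easy. Let $\beta_1,\dots,\beta_r$ be the simple roots and
$\varpi_1,\dots,\varpi_r$ the fundamental coweights. Take $\xi=\sum\varpi_j$
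and each $\zeta_i=\xi$. Then $G_0=T$, there is no condition on the residues,
and a pair is a collection of line bundles $\E(\beta_j)$ with sections $\phi_j$
of $\E(\beta_j)\otimes\omega$. Let $\U$ consist of the pairs for which $\phi_1$
has exactly one zero and the other $\phi_j$ have none. The zero of $\phi_1$
gives a surjection $\U\to C$.

Put $e=\deg\omega=2g-2+k$. The admissible $\lambda$ are the dominant ones, and
the degree of $\E$ is
\[
-(e-1)\varpi_1-e(\varpi_2+\dots+\varpi_r).
\]
All the products $(\varpi_i,\varpi_j)$ are positive, so these pairs are stable
unless $r=e=1$. For $g\ge1$ this exception is case (b) of Theorem~\ref{th:1}.
This proves Proposition~\ref{pr:3} for $g\ge1$.

\section{Elliptic curves and Kummer surfaces}\label{sec:examples}

Now let $C=\P^1$, so that $\omega=\O(k-2)$. We shall verify the following
table.
\[
\begin{array}{c|cccccc}
G&\ty B_2&\ty G_2&\ty C_4&\ty B_6&\ty D_4&\ty F_4\\ \hline
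k&5&5&4&4&4&4\\
\text{realized}&E&E&\Km&\Km&\Km&E
\end{array}
\]
In each case we fix a $G_0$-bundle $\E$, induced from a cocharacter $d$ on
which the roots of $G_0$ take values in $\{0,\pm1\}$. Then $H^1(\ad\E)=0$, so
having underlying bundle $\E$ is an open condition. Four of the six cases use
the same device.

\begin{lemma}\label{le:binary}
Suppose $\U$ carries a family of quadratic forms on rank two bundles over
$\P^1$, with discriminant $(z-x)(z-y)$ up to squares, where $x\ne y$ lie in
$\C-\{p_1,\dots,p_4\}$. Suppose the forms are nondegenerate at $p_1,\dots,p_4$
and an isotropic line is given at each of these points. Then $(x,y)$ lifts to a
morphism $\U\to\Km$. If $y$ is constant, $x$ lifts to a morphism $\U\to E$.
\end{lemma}

\begin{proof}
The isotropic lines form a double cover of $\P^1$. On it the function
$u=\sqrt{(z-x)/(z-y)}$ is defined up to sign. Let $u_i$ be its value at the
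given line over $p_i$. Then $w=u_1u_2u_3u_4f(y)$ does not depend on the sign,
and $w^2=f(x)f(y)$.
\end{proof}

Note that such a form is \emph{anisotropic}: it has no isotropic vector over
$\C(z)$.

For a classical group we display a pair by means of the standard
representation, as a self-dual chain of vector bundles. Each arrow is twisted
by $\omega$ and raises the eigenvalue of $\xi$ by one. We give $\zeta_i$ by its
weights on the terms of the chain, listed in decreasing order along each flag.
The residue must send each weight to strictly larger ones.

If $(\sigma,\lambda)$ is admissible and $c>0$, the weights $\ge c$ of $\lambda$
span a graded isotropic $\phi$-invariant subbundle $S_c$. Moreover
$(d(\sigma),\lambda)$ is a positive multiple of $\int_0^\infty\deg S_c\,dc$. So
the pair is stable provided \emph{every nonzero graded isotropic
$\phi$-invariant subbundle $S$ has negative degree}.

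\subsection*{Type $\ty B_2$, five holes}
Take the chain
\[
\Lambda\xrightarrow{\ v\ }R\longrightarrow\Lambda^*,\qquad
\Lambda=\O(2),\quad R=\O^3,
\]
where $R$ has a constant nondegenerate quadratic form $q$. Thus $v$ is linear
in $z$. A flag is an isotropic line $R'\subset R$. Give $\Lambda$ and $R'$ the
weights $(-1;2)$ at $p_1,\dots,p_4$ and $(1;2)$ at $p_5$. The residue
conditions are then $v\perp R'$ at $p_1,\dots,p_4$ and $v\in R'$ at $p_5$.

Let $\U$ be the open set where $q(v)$ has two simple zeros, $p_5$ and a point
$x\in\C$ different from all the $p_i$. Lemma~\ref{le:binary} applies to
$v^\perp$ and the lines $R'$. The resulting map to $E$ is dominant, as one sees
from $q=X_1X_3+X_2^2$ and $v=(z-x,0,z-p_5)$.

For stability, note that $S\cap\Lambda=0$ because $q(v)\ne0$. Also
$\deg(S\cap R)\le0$ and $\deg\Lambda^*<0$. So $\deg S<0$ unless $S\subset R$.
In that case $S\subset v^\perp$, which is anisotropic, and $S=0$.

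\subsection*{Type $\ty G_2$, five holes}
Let $\xi$ be the fundamental coweight of the long simple root. Then
$G_0=\GL(2)$, and $\E$ is a rank two bundle $A$ with
$\E(\g_1)=\Sym^3A^*\otimes\det A$. Take $A=\O(3)\oplus\O(2)$ with corresponding
fiber coordinates $X,Y$. Every Higgs field has the form
\[
\phi=Y(c_0X^2+c_1XY+c_2Y^2),\qquad \deg c_j\le j .
\]
A flag is a line in $A$. Adding a multiple of $\xi$ to $\zeta_i$ shifts all the
weights of $\g_1$ equally. We may therefore require this line to be a root of
$\phi$ at $p_1,\dots,p_4$ and a double root at $p_5$.

Define $\U$ by the following open conditions: $c_0\ne0$, none of the five lines
is $Y=0$, and $c_1^2-4c_0c_2$ has simple zeros $p_5$ and $x$, with $x$ as
before. Lemma~\ref{le:binary} applies to the quadratic factor. The examples
$\phi=Y(X^2-(z-x)(z-p_5)Y^2)$ show dominance.

A reduction $\sigma$ is a line subbundle of $A$, of some degree $d_1\le3$, with
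quotient of degree $d_2=5-d_1$. Write $\lambda=(\lambda_1,\lambda_2)$ with
$\lambda_1\ge\lambda_2$. Computing in the seven-dimensional representation
$A\oplus\mathrm{End}_0A\oplus A^*$, we find that $(d(\sigma),\lambda)$ is a
positive multiple of
\[
\lambda_1d_1+\lambda_2d_2+(\lambda_1-\lambda_2)(d_1-d_2)\le4\lambda_1+\lambda_2 .
\]
The two lowest weights of $\g_1$ are $\lambda_2-2\lambda_1\le-\lambda_1$. Since
$\phi$ has distinct roots for general $z$, one of the two corresponding
coefficients is nonzero. Admissibility therefore forces
$\lambda_2\le\lambda_1\le0$, and the pair is stable.

\subsection*{Type $\ty C_4$, four holes}
Take the chain
\[
\Lambda\xrightarrow{\ v\ }A\xrightarrow{\ q\ }A^*\longrightarrow\Lambda^*,
\qquad \Lambda=\O(\tfrac52),\quad A=\O(\tfrac12)^2\oplus\O(\tfrac32),
\]
with $q$ symmetric. The half-integers describe a cocharacter of the adjoint
group; all bundles associated with roots have integral degrees. Both $q(v)$ and
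$\det q$ are sections of $\O(1)$.

A flag is $A'\subset A''\subset A$. At every $p_i$ use the weights
$(-3;2,-1,-4)$. The residue conditions are
\begin{equation}\label{eq:flag}
v\in A'',\qquad q(A',A'')=0 .
\end{equation}
Let $\U$ be the open set where the zeros $x$ of $q(v)$ and $y$ of $\det q$ are
finite, distinct, and different from the $p_i$. On $\U$, giving a flag which
satisfies \eqref{eq:flag} is the same as giving an isotropic line $A'$ in
$v^\perp\subset A$. The discriminant of $v^\perp$ is $q(v)\det q$ up to
squares, so Lemma~\ref{le:binary} gives a map to $\Km$. It is dominant, by the
examples
\[
q=(z-y)X_1^2+X_2X_3,\qquad v=(1,1,y-x).
\]

Again $S\cap\Lambda=0$. Nonzero subbundles of $A^*$ and $\Lambda^*$ have
negative degree, so we may suppose $S\cap A\ne0$. This subbundle is isotropic
for $q$, so it has rank one and degree at most $\frac32$. It is not orthogonal
to $v$, because $v^\perp$ is anisotropic. Hence $\Lambda^*\subset S$, and
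$\deg S\le\frac32-\frac52<0$.

\subsection*{Type $\ty B_6$, four holes}
Take the chain
\[
\Lambda\xrightarrow{\ v\ }A\xrightarrow{\ \psi\ }R\longrightarrow A^*
\longrightarrow\Lambda^*,
\]
with $\Lambda=\O(3)$, $A=\O(2)^2\oplus\O(1)$ and $R=\O^5$. Let $q$ be the
pullback to $A$ of the form on $R$. Both $q(v)$ and $\det q$ are sections of
$\O(2)$. A flag consists of $A'\subset A''\subset A$ and an isotropic flag
$R'\subset R''\subset R$. Normalize $p_1=0$.

At $p_2,p_3,p_4$ use the weights $(-5;3,-2,-6;4,1)$. The residue conditions are
\[
v\in A'',\qquad \psi(A')\subset R',\qquad \psi(A'')\perp R',
\]
and these imply \eqref{eq:flag}. At $p_1$ use $(2;5,1,-4;6,3)$, which gives
\[
v\in A',\qquad\psi(A')\subset R',\qquad\psi(A'')\subset R'',\qquad
\psi(A)\perp R' .
\]
Thus $A'$ lies in the kernel of $q(0)$, and both $q(v)$ and $\det q$ vanish at
$0$.

Let $\U$ be the open set where their remaining zeros $x$ and $y$ are finite,
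distinct, and different from the $p_i$. The linear form $q(v,\cdot)/z$ is
regular at $0$ and is nonzero on $v$ there. Its kernel $v^\perp$ is therefore
identified at $0$ with the nondegenerate plane $A/A'$, in which $A''/A'$ is an
isotropic line. At the other three points $A'$ is an isotropic line of
$v^\perp$. Lemma~\ref{le:binary} gives a map to $\Km$.

To see dominance, give $R$ the form $Y_1Y_2+Y_3Y_4+Y_5^2$ and put
\[
\psi(X)=(X_1,X_2,zX_3,(z-y)X_3,0),\qquad v=(z,az,1).
\]
Then $q=X_1X_2+z(z-y)X_3^2$ and $x=y/(1+a)$. At $0$ take
$A'=\langle e_3\rangle$, $A''=\langle e_3,e_1\rangle$ and their images in $R$.
At the other points choose $A'$ isotropic in $v^\perp$, and take
$A''=A'^\perp$, $R'=\psi(A')$ and any $R''$.

As before $S\cap\Lambda=0$. If $S\cap A\ne0$, it has rank one and degree at
most $2$, and $\Lambda^*\subset S$. So $\deg S\le2-3<0$. If $S\cap A=0$, then
$\deg S<0$ unless $S\subset R$. In that case $S$ lies in the plane
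$\psi(A)^\perp$. Its discriminant $\det q$ is not a square, so $S=0$.

\subsection*{Type $\ty D_4$, four holes}
This case uses the classical geometry of $2\times2\times2\times2$ tensors, for
which see \cite{BH}. Take
\[
A\xrightarrow{\ \psi\ }R\longrightarrow A^*,\qquad A=\O(1)^2,\quad R=\O^4,
\]
and let $q$ be the induced form on $A$. At every $p_i$ use the weights
$(3,-2;4,1)$. The residue conditions are $\psi(A')\subset R'$ and
$\psi(A)\perp R'$, so the quartic $\det q$ vanishes at each $p_i$.

Since $\psi$ is linear in $z$, it is a linear map $\C^2\otimes\C^2\to\C^4$. Let
$\U$ be the open set where this map is invertible and $\det q\ne0$. Then $\psi$
embeds $\P^1\times\P^1$ in $\P^3$ as a quadric. This meets the quadric $Q$
defined by the form on $R$ in the curve $\{q=0\}$, which is a double cover of
the $z$-line branched at the $p_i$. It is thus identified with $E$, uniquely up
to $\iota$.

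Let $\LL_0$ and $\LL_1$ be the degree two line bundles on $E$ given by the two
factors of $\P^1\times\P^1$, the first being the $z$-line. Let $\LL_2$ be given
by the first ruling of $Q$; the rulings are ordered because $G_0$ is connected.
We obtain a morphism
\[
(\LL_1,\LL_2)\colon\U\longrightarrow(\Pic^2E\times\Pic^2E)/\iota,
\]
whose target is birational to $\Km$.

Conversely, take general $\LL_1,\LL_2$ and embed $E$ in $\P^3$ by
$\LL_0\otimes\LL_1$. The two factorizations
$\LL_0\otimes\LL_1=\LL_2\otimes(\LL_0\LL_1\LL_2^{-1})$ give two distinct smooth
quadrics which intersect in $E$. Taking the second as $Q$, the first defines
$\psi$. The flags are $A'=\ker q(p_i)$ and $R'=\psi(A')$. So the morphism is
dominant.

Both $A$ and $\psi(A)^\perp$ are anisotropic, since $\det q$ is not a square.
Stability follows exactly as for $\ty B_2$.

\subsection*{Type $\ty F_4$, four holes}
Number the simple roots $\beta_1,\dots,\beta_4$, with $\beta_1,\beta_2$ long,
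and take $\xi=\varpi_2$. Then $G_0$ has type $\ty A_1\times\ty A_2$, and
$\g_1=\C^2\otimes\Sym^2\C^3$ is the space of pairs of conics. We use the
well-known relation between pencils of conics and covers of degree four
\cite{CE}. Take
\[
d=\varpi_1-2\varpi_2=\tfrac12\beta_1^\vee-\tfrac32\xi,\qquad
\E(\g_1)\otimes\omega=(\O\oplus\O(1))\otimes\Sym^2\C^3 .
\]
So $\phi=(Q,Q')$, where the conic $Q$ is constant and $Q'$ is linear in $z$.
Impose the open conditions that $Q$ is smooth and that $Q'$ cuts out on $Q$ a
pencil of degree four without base points. This pencil defines a map
$h\colon Q\to\P^1$, whose fiber over $z$ is the base locus of the pencil of
conics $\phi(z)$.

A flag consists of a member $Q_1$ of the pencil of conics, together with a line
$\ell=\{X_1=0\}$ and a point $P=(0:0:1)$ on it. Let $Q_2$ be another member.
Choose $\zeta_i$ to order the monomials as
\[
X_1^2>X_1X_2>X_1X_3>X_2^2>X_2X_3>X_3^2 .
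\]
Its components along $\beta_1^\vee$ and $\xi$ are still free. So for any
$m_1<m_2$ we may require that $Q_j$ involve only the first $m_j$ monomials.
Normalize $p_1=0$ and $p_2=\infty$, and choose $(m_1,m_2)$ as follows.
\begin{itemize}
\item At $0$ take $(1,6)$. Then $Q_1$ is a double line, so $h^{-1}(0)$ is twice
a divisor.
\item At $\infty$ take $(1,4)$. Then $Q_1$ is a double line which meets $Q_2$
only at $P$, so $h^{-1}(\infty)$ is a single point.
\item At $p_3$ and $p_4$ take $(3,5)$. Then $\ell\subset Q_1$ and $P\in Q_2$.
If the fiber of $h$ is reduced, the flag amounts to an ordered pair of distinct
points of that fiber: $P$ and the other one on $\ell$.
\end{itemize}
Impose the open condition that $h^{-1}(0)$ has two points. There is then a
coordinate $y$ on $Q$, unique up to sign, in which
\[
h(y)=x(y^2-1)^2,\qquad x\in\C^* .
\]
Let $(y_i,y_i')$ be the ordered pair over $p_i$, for $i=3,4$. Define $\U$ by the
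further conditions $x\ne p_3,p_4$ and $y_i'\ne-y_i$. On $\U$ we have
$y_i'^2-1=-(y_i^2-1)$, and hence $(y_iy_i')^2=1-p_i/x$. The function
\[
w=x^2(y_3^2-1)\,y_3y_3'\,y_4y_4'
\]
does not depend on the sign of $y$, and satisfies
\[
w^2=p_3\,x(x-p_3)(x-p_4).
\]
This is the double cover branched at $0,\infty,p_3,p_4$, namely $E$. The
examples $Q=Y_0Y_2-Y_1^2$ and $Q'=x(Y_2-Y_0)^2-zY_0^2$ give every allowed $x$,
so $\U\to E$ is dominant.

For stability, normalize $(\beta_1^\vee,\beta_1^\vee)=2$, so that
$(\xi,\xi)=6$. Write $\lambda=a\beta_1^\vee+\lambda'+s\xi$ with $a\ge0$ and
$\lambda'$ in the $\ty A_2$ factor. Since $d$ is the dominant splitting type of
$\E$, every $\sigma$ satisfies
\[
(d(\sigma),\lambda)\le(d,\lambda)=a-9s .
\]
The determinant of the pencil is a binary cubic form whose coefficients have
weights $3s\pm a$ and $3s\pm3a$. For general $z$ it has distinct roots, so one
of the two lowest coefficients is nonzero. Admissibility gives $a\le3s$, and so
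$(d(\sigma),\lambda)\le-6s$.

It remains to exclude $s=0$ with $\lambda\ne0$. In that case $a=0$, and the
weight zero part of $\phi$ has the same determinant as $\phi$. For general $z$
it is a pencil with four distinct base points which is fixed by a nontrivial
torus of $\SL(3,\C)$. This is impossible, and the table is proved.

\section{Larger groups and more holes}\label{sec:larger}

We keep $C=\P^1$.

\begin{lemma}\label{le:holes}
A variety realized for $G$ and $p_1,\dots,p_k$ is also realized for $G$ and
$p_1,\dots,p_{k+1}$.
\end{lemma}

\begin{proof}
Take $\zeta_{k+1}$ close to $-\xi$, so that $\g_1^{\zeta_{k+1}>0}=0$. The
residue at $p_{k+1}$ must then vanish. The new flagged pairs are the old ones
with an arbitrary flag at $p_{k+1}$, and stability of the underlying pair is
unchanged.
\end{proof}

\begin{lemma}\label{le:levi}
For each of the inclusions of Dynkin diagrams $J\subset\Delta$ in the list
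\[
\ty B_2\subset\ty B_n,\quad \ty B_2\subset\ty C_3,\quad
\ty B_6\subset\ty B_n,\quad \ty C_4\subset\ty C_n,\quad
\ty D_4\subset\ty D_n,\quad \ty D_4\subset\ty E_n,
\]
the variety realized for $J$ in Section~\ref{sec:examples} is realized for
$\Delta$, with the same $k$.
\end{lemma}

\begin{proof}
Let $G$ have diagram $\Delta$ and let $L$ be the Levi subgroup given by $J$. We
mark the data of Section~\ref{sec:examples} with a subscript $J$. There is an
orthogonal decomposition
\[
\ft_\R=\ft_J\oplus\langle\varpi_\beta\mid\beta\in\Delta-J\rangle,
\]
where $\ft_J$ is spanned by the coroots of $J$. In each example $\xi_J$ takes
the values $0$ and $1$ on the simple roots. Define $\xi$ to agree with $\xi_J$
on $J$ and to equal $1$ on $\Delta-J$. Then $G_0\subset L$ and
\[
\g_1=\fl_1\oplus\bigoplus_{\beta\in\Delta-J}\fu_\beta .
\]
Here $\fu_\beta$ is the lowest $\xi$-eigenspace of the irreducible $L$-module
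$U_\beta\subset\g$ with lowest weight $\beta$.

As a representation of $[L,L]$, the module $U_\beta$ is trivial, standard, the
spin representation of $\ty B_2$, or a half-spin representation of $\ty D_4$.
In each case it has an invariant bilinear form. Let $m$ be the difference
between its highest and lowest $\xi$-eigenvalues. A Higgs field $\phi_J$ from
$\U_J$ defines a quadratic form
\[
b_\beta(u)=\langle u,\phi_J^{\,m}u\rangle
\]
on $\fu_\beta$, and this form is anisotropic. Indeed, if $\fu_\beta$ is a line,
the form is $u^2$ or $\pm q(v)u^2$. For the spin representation of $\ty B_2$ it
is a binary form of discriminant $q(v)$. For $\ty D_4$ it is one of the three
binary forms attached to a $2\times2\times2$ tensor, all of which have
discriminant $\det q$.

Let $\E$ be induced from
\[
d=d_J-\sum_{\beta\in\Delta-J}c_\beta\varpi_\beta,
\]
where $c_\beta\in(0,1]$ is chosen to make $\beta(d)$ an integer. In each
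example the weights of $d_J$ on $\fu_\beta$ are nonnegative. So $\E(\fu_\beta)$
is a sum of line bundles of degree at least $-1$, and
$\E(\fu_\beta)\otimes\omega$ has nonzero sections.

Extend each $\zeta_i$ by a large multiple of $\sum_{\beta\notin J}\varpi_\beta$,
so that no condition is placed on the residues in the $\fu_\beta$. Let $\U$
consist of the flagged pairs with bundle $\E$ which lie over $\U_J$ and whose
components $\phi_\beta$ are all nonzero. This is an open substack, and it
surjects onto $\U_J$.

Finally, let $(\sigma,\lambda)$ be admissible, with
$\lambda=\lambda_J+\sum_{\beta\notin J}s_\beta\varpi_\beta$. Then
$(\sigma_J,\lambda_J)$ is admissible for $\phi_J$. If $s_\beta<0$, both
$\phi_\beta$ and $\phi_J^{\,m}\phi_\beta$ have only positive
$\lambda_J$-weights. This gives $b_\beta(\phi_\beta)=0$, a contradiction. So
all $s_\beta\ge0$, and
\[
(d(\sigma),\lambda)=(d(\sigma_J),\lambda_J)
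-\sum_{\beta,\gamma\notin J}c_\beta s_\gamma(\varpi_\beta,\varpi_\gamma)
\]
is negative unless $\lambda=0$.
\end{proof}

The table and Lemma~\ref{le:levi} realize $E$ or $\Km$ with $k=4$ for all the
types in Theorem~\ref{th:2}(b). They realize $E$ with $k=5$ for $\ty G_2$,
$\ty C_3$ and every $\ty B_n$. By Lemma~\ref{le:holes}, one of the two is
realized for every $k\ge5$ and every type other than $\ty A$.
Lemma~\ref{le:criterion} now completes the proof of Proposition~\ref{pr:3}.

In type $\ty A$ and genus zero we may take $G=\SL(n,\C)$. Then $N$ is a moduli
space of stable parabolic Higgs vector bundles with full flags. Its cohomology
ring is generated by the K\"unneth components of the Chern classes of a
universal bundle, together with the Chern classes of the quotient lines of the
flags; see \cite[\S1.1]{LL} and \cite[Theorem 4.1]{Mellit}. Normalize the
universal bundle by trivializing one of these lines. It then exists on the
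whole family over $\mathcal M_{0,k}$. Since $\P^1$ has cohomology only in
degrees $0$ and $2$, all the generators extend over this family. So $\Gamma$
acts trivially, for every $k$.

For the one-holed torus and $G$ of rank at least two, Proposition~\ref{pr:3}
shows that the kernel meets a subgroup of finite index trivially. It is thus a
finite normal subgroup of $\SL(2,\Z)$, and lies in $\{\pm I\}$.
Theorem~\ref{th:1} is proved.

\section{The four-holed sphere}\label{sec:four}

Let $g=0$ and $k=4$. The projectivized monodromy of the Legendre family is the
inclusion $\Gamma\subset\PSL(2,\Z)$. Hence, for the types in
Theorem~\ref{th:2}(b), Proposition~\ref{pr:3} gives a subgroup of finite index
which acts faithfully. The kernel on $\Gamma$ is then finite, and so is trivial
because $\Gamma$ is free. This proves Theorem~\ref{th:2}(b).

Type $\ty A$ was treated above, so suppose now that $G$ has rank two. We shall
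show that all the cohomology of $N$ consists of Hodge classes. The use of
Harder--Narasimhan strata for this purpose follows Garc\'\i a-Prada, Heinloth
and Schmitt \cite{GHS}.

Our stacks are increasing unions of open substacks, each a quotient of a
variety by a linear algebraic group. Define $H_c^*$ as the direct limit over
these open substacks. Call a stack \emph{Tate} if every simple Hodge
subquotient of $H^*_c$ has the form $\Q(m)$. The following rules come from long
exact sequences and Leray spectral sequences.
\begin{enumerate}
\item[(T1)] If two of a stack, a closed substack and its complement are Tate,
so is the third. A stack is Tate if it is exhausted by open substacks which are
finite unions of Tate strata.
\item[(T2)] The classifying stack of a linear algebraic group is Tate. For a
connected linear group $H$, a principal $H$-bundle over a Tate variety is Tate,
and $[X/H]$ is Tate if $X$ is.
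\item[(T3)] A vector bundle over a Tate stack is Tate. So, more generally, is a
torsor under a vector bundle stack $[\mathcal V_1/\mathcal V_0]$ over it.
\end{enumerate}

Let $L\supset T$ be a Levi subgroup of $G$, possibly $G$ itself. Given $\xi$
and $\zeta_i\in W\alpha_i$, let $\PP_L$ be the stack of flagged pairs defined
with $L_0=L\cap G_0$ and $\fl_1$ in place of $G_0$ and $\g_1$. Let
$\PP_L^{ss}$ be its semistable locus for the weights $\zeta_i$.

\begin{lemma}\label{le:all}
The stack $\PP_L$ is Tate.
\end{lemma}

\begin{proof}
Stratify by the isomorphism class of the $L_0$-bundle $\E$. If $\mathcal B$ is
the flag variety of $L_0$, the flagged bundles in one stratum form the stack
$[\mathcal B^4/\Aut\E]$, and $\Aut\E$ is connected. Over each locus on which
the space of allowed Higgs fields has constant dimension, $\PP_L$ is a vector
bundle. If $\fl_1=0$ or $L_0=T$, we are done by (T1)--(T3).

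Otherwise $\xi\ne0$. As $G$ has rank two, $L_0$ has semisimple rank one and
$\mathcal B=\P^1$. Let $\P(\O\oplus\O(a))$, with $a\ge0$, be the associated
ruled surface. We claim that $\mathcal B^4$ is a finite union of orbits
together with at most one open set, which is a principal bundle over an open
subset of $\P^1$ under $\Aut\E$ modulo the center of $L_0$.

For $a=0$ this is the classification of four points of $\P^1$ by cross-ratio.
For $a\ge1$ the group acts as $H^0(\O(a))\rtimes\C^*$. The locus where a given
set of $j$ flags avoids the distinguished section, and the others lie on it, is
an affine space $\C^j$. Its quotient by the translations is a vector space of
dimension $\max(0,j-a-1)$, on which $\C^*$ acts by scalars. There are finitely
many orbits unless $a=1$ and $j=4$. In that case the nonzero vectors have
quotient $\P^1$. This proves the claim.

After removing finitely many more orbits from the open set, the dimension of
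the space of Higgs fields is constant on it. The lemma follows from (T1)--(T3).
\end{proof}

\begin{lemma}\label{le:ss}
The stack $\PP^{ss}_L$ is Tate.
\end{lemma}

\begin{proof}
We use induction on the semisimple rank of $L$, for all $\xi$ and $\zeta$ at
once. Regard parabolic objects as objects on the orbifold curve defined by the
weights, and let $K$ be its canonical bundle.

An unstable Higgs bundle has a unique Harder--Narasimhan reduction \cite{DP}.
The loci of constant type are locally closed, they carry this reduction in
families, and they form a stratification as in (T1). This follows from
\cite{GuN}, applied to the adjoint Higgs bundle. For a flagged pair, uniqueness
makes the reduction $\xi$-invariant. So each unstable stratum of $\PP_L$ is a
union of stacks of flagged pairs for a proper parabolic subgroup of $L$. Each
of these is the preimage of a union of components of $\PP^{ss}_{L'}$, where
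$L'$ is the Levi factor.

Filter the unipotent radical by the weights of the Harder--Narasimhan
cocharacter, and let $\fn$ be a graded piece. Lifting a pair across the
corresponding step is governed by the complex
\[
\E(\fn_0)\xrightarrow{\ \ad\phi\ }\E(\fn_1)\otimes K .
\]
By Serre duality, the obstruction space $\mathbb H^2$ is dual to a space of
sections of $\E(\fn^*)$ annihilated by $\phi$. This Higgs bundle is a sum of
semistable ones \cite{Simpson1}, each of negative slope, so it has no such
nonzero section. Thus $\mathbb H^2=0$, and the lifts form a torsor under the
vector bundle stack $[\mathbb H^1/\mathbb H^0]$.

By induction and (T3), every unstable stratum is Tate. Now apply
Lemma~\ref{le:all} and (T1).
\end{proof}

By Lemmas \ref{le:fixed} and \ref{le:ss}, every fixed component $F$ is Tate.
Since $F$ is projective with quotient singularities, its cohomology is pure,
and so consists of Hodge classes. By \eqref{eq:BB} the same is true of
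$H^*(N)$, for every position of the four points. Lemma~\ref{le:hodge} now shows
that a subgroup of finite index in $\Gamma$ acts trivially on $H^*(V)$. This
completes the proof of Theorem~\ref{th:2}.

The rank of $G$ entered only in Lemma~\ref{le:all}. The four undecided cases
would therefore be finite if that lemma held for them. Our proof of it does not
extend, because flagged $L_0$-bundles of larger semisimple rank depend on more
than one parameter.

\end{document}
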